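\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}
\titlelabel{\thetitle.\quad}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf\Large Unbounded critical magnetic field in holographic superconductors with full back reaction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the onset of $s$-wave holographic superconductivity in $d\ge5$ bulk dimensions, keeping the back reaction of both the electric and the magnetic field to all orders. The normal phase is first shown to exist for every temperature ($T$), charge density ($\rho$) and magnetic field ($B$). For scalar mass $m$ and back reaction parameter $\kappa$ with $0\le m^2+(d-1)(d-2)/4<1/\kappa^2$, we then prove upper and lower bounds on the critical temperature which agree up to a constant factor, for all $B$ and uniformly as $\kappa\to0$. The bounds show that no magnetic field prevents condensation at low temperature. The critical field grows as $B_c\sim\rho/(\sqrt\kappa\,T^{d-4})$, in contrast with the finite value found when the magnetic stress is left out of the Einstein equations. The coefficient is obtained exactly in the limit of small $\kappa$. For $d=5$ it gives $B_c\simeq0.200\,\rho/(\sqrt\kappa\,T)$.
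\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} turns questions about strongly coupled matter at finite temperature and density into questions about charged black holes. Superconductivity is a well known example. A charged scalar field can condense outside a cold black brane, and this breaks the $U(1)$ symmetry of the boundary theory \cite{Gubser,HHH}.

Without a magnetic field the condition for condensation is well understood. The extremal brane has an $AdS_2$ throat, and it is unstable when the effective mass of the scalar lies below the Breitenlohner--Freedman (BF) bound of the throat \cite{HHH,DH}. Energy functionals, trial functions and Hardy inequalities have been used to make such criteria precise \cite{DMRS,Zheng}, and we shall use the same tools.

A magnetic field opposes the condensate. In four bulk dimensions its back reaction is described exactly by the dyonic brane \cite{HHH,AJ,GL}, and a finite field tunes the system to a quantum critical point \cite{ILMS}. For general dimension $d$, Pal, Ghosh and Gangopadhyay \cite{PGG} applied the matching method of \cite{GKS} to a metric which feels the electric field alone. For $d=5$ and $m^2=-3$ they reported a finite critical field at $T=0$, falling from $3.15\rho^{2/3}$ to $3.02\rho^{2/3}$ as the back reaction parameter $\kappa$ grows from $0$ to $0.15$. For $d\ge5$, however, the magnetic field makes the metric anisotropic, and the solution is not known in closed form. D'Hoker and Kraus constructed it numerically for $d=5$ \cite{DK1,DK2}. They found that, for small or zero Chern--Simons coupling, cooling drives the horizon towards the purely electric $AdS_2$ throat. That observation is the starting point of our work. A charged scalar on such branes was studied numerically in \cite{CDPR}, where a finite critical field was reported in a theory with a Chern--Simons term. Charged vectors on the branes of zero density were studied in \cite{Strydom}.

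In this paper we take the action of \cite{PGG}, which has no Chern--Simons term, and locate the onset of condensation on the exact anisotropic background for every $d\ge5$. We use neither matching nor numerics. We prove that, up to a constant factor, the critical temperature is
\begin{equation}
\label{Tstar}
T_*=\min\left\{\rho^{\frac1{d-2}},\ \Big(\frac{\rho^2}{B}\Big)^{\frac1{2d-6}},\ \Big(\frac{\rho}{\sqrt\kappa\,B}\Big)^{\frac1{d-4}}\right\}.
\end{equation}
This is positive for every $B$, so there is no finite critical field at zero temperature. For $d=5$ and $m^2=-3$ the conclusion holds at every $\kappa>0$.

Section 2 sets up the equations and establishes the existence of the background, together with bounds on it. Section 3 proves eq.(\ref{Tstar}). Section 4 obtains the critical magnetic field and its exact coefficient at small $\kappa$. Section 5 contains our conclusions.

\section{Basic formalism}

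With the AdS radius and the scalar charge set to one, the action is
\begin{equation}
\mathcal S=\int d^dx\sqrt{|g|}\left[\frac{\mathcal R+(d-1)(d-2)}{2\kappa^2}-\frac14F_{\mu\nu}F^{\mu\nu}-|\partial\psi-iA\psi|^2-m^2|\psi|^2\right].
\end{equation}
We take $d\ge5$ and $\kappa>0$, and write
\begin{equation}
D=d-2,\quad n=d-4,\quad \Gamma=\sqrt{D(D+1)},\quad q=\frac{\sqrt2}{\kappa},\quad \sigma=m^2+\frac{\Gamma^2}{4}~.
\end{equation}
The case $d=5$, $m^2=-3$ has $\sigma=0$. In the normal phase $\psi=0$ and
\begin{gather}
ds^2=-U\,dt^2+\frac{dr^2}{U}+e^{2V}(dx^2+dy^2)+e^{2W}\sum_{i=1}^ndz_i^2~,\\
A=q\Phi\,dt+Bx\,dy~,
\end{gather}
where $U,V,W,\Phi$ depend on $r$. Put $S=e^{2V+nW}$ and $h=S'/S$. By Maxwell's equations the local electric and magnetic fields, divided by $q$, are
\begin{equation}
E=\Phi'=\frac{\hat\rho}{S},\qquad b=\hat Be^{-2V},\qquad \hat\rho=\frac{(d-3)\rho}{q},\qquad\hat B=\frac Bq~.
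\end{equation}
With this normalization $A_t\simeq\mu-\rho/r^{d-3}$ at large $r$, as in \cite{PGG}. The signs of $\rho$ and $B$ are immaterial and we take $\rho,B\ge0$. We also define
\begin{equation}
\epsilon=\frac E{E_*},\quad \beta=\frac b{b_*},\qquad E_*^2=\frac{\Gamma^2}2,\quad b_*^2=\frac{\Gamma^2}{2(n+1)}~.
\end{equation}
The Einstein equations read
\begin{gather}
\label{Ein}
(SU')'=2S(H+2E^2),\qquad (SUV')'=SG,\qquad (SUW')'=SH~,\\
\label{con}
U'h+U(h^2-2V'^2-nW'^2)=P~,
\end{gather}
where
\begin{gather}
G=(D+1)(1-\epsilon^2-\beta^2),\qquad H=G+2b^2=(D+1)(1-\epsilon^2)+\frac{2b^2}D~,\nonumber\\
\label{GHP}
P=\Gamma^2-2E^2-2b^2=2G+nH=DG+2nb^2~.
\end{gather}
For $d=5$ these are the equations of \cite{DK2} at zero Chern--Simons coupling. They imply
\begin{equation}
\label{Ray}
(SUh)'=SP,\qquad h'=-2V'^2-nW'^2\le-\frac{h^2}D~.
\end{equation}

We shall also need the equations in terms of the proper distance $\ell$, with $d\ell=dr/\sqrt U$ and a dot for $d/d\ell$. Let $k_t=(\sqrt U)'$, $k_x=\sqrt U\,V'$, $k_z=\sqrt U\,W'$ and $K=k_t+2k_x+nk_z$. Then
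\begin{gather}
\dot k_t=H+2E^2-Kk_t,\qquad \dot k_x=G-Kk_x,\qquad \dot k_z=H-Kk_z~,\nonumber\\
\label{flow}
\dot E=-(2k_x+nk_z)E,\qquad\dot b=-2k_xb~,
\end{gather}
and therefore
\begin{equation}
\label{Kdot}
\dot K=\Gamma^2-K^2+G~.
\end{equation}

By a \emph{brane} we mean a solution on $[r_+,\infty)$, continuously differentiable up to $r_+$, which obeys the following conditions. At the horizon $U=\Phi=0$ and $U'=4\pi T>0$. Outside it $U>0$. At infinity $k_t$, $k_x$, $k_z$, $e^V/r$ and $e^W/r$ tend to $1$. We fix the origin of $r$ by
\begin{equation}
r_+=\frac{4\pi T}{D+1}~.
\end{equation}
Horizon values of the fields carry a subscript $+$. The scaling symmetry $(T,B,\rho)\to(aT,a^2B,a^D\rho)$ allows us to set $r_+=1$ when convenient.

Now consider a static scalar perturbation with radial profile $R(r)$. In the lowest Landau level its free energy, at quadratic order, is a positive multiple of
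\begin{equation}
\label{Q}
Q[R]=\int_{r_+}^\infty S\left[UR'^2+\Big(m^2+qb-\frac{q^2\Phi^2}U\Big)R^2\right]dr~.
\end{equation}
Higher Landau levels and momenta along $z_i$ only add positive terms. We take $R$ real, smooth, unrestricted at the horizon and zero at large $r$, which corresponds to the source-free condition $\psi_-=0$. We call a brane \emph{unstable} if $Q[R]<0$ for some such $R$, and \emph{stable} otherwise. This is the usual static criterion for condensation. For $V=W=\ln r$ the Euler--Lagrange equation of $Q$ is the radial equation treated by matching in \cite{PGG}.

\subsection*{Bounds on the background}

The following bounds hold on every brane. In this section $c$ and $C$ denote positive constants which depend only on $d$.

By eq.(\ref{Ray}), $h$ is nonincreasing. It is positive at large $r$, hence everywhere. At the horizon eq.(\ref{con}) gives $0<4\pi Th_+=P_+\le\Gamma^2$, so $h_+\le D/r_+$. Since $(1/h)'\ge1/D$, we get $h\le D/r$. Next, $(SU(W'-V'))'=2Sb^2$ gives $W'\ge V'$. Thus
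\begin{equation}
\label{b1}
0<h\le\frac Dr,\qquad V'\le\frac hD\le\frac1r,\qquad S\ge r^D,\qquad e^V\ge r,\qquad (r^2b)'\ge0~.
\end{equation}
Here we used that $S/r^D$ and $e^V/r$ are nonincreasing with limit $1$. The function $u=Uh^2$ vanishes at the horizon and obeys $u'=h(P-u+Uh')\le h(\Gamma^2-u-u/D)$. Hence $u\le D^2$, which gives
\begin{equation}
\label{kx}
k_x\le1~.
\end{equation}

The sign of $V'$ needs more care. Let $r_0\ge r_+$ be the first point at which $V'\ge0$. Then $SUV'=0$ and $G\ge0$ at $r_0$. For $r>r_0$ we have
\begin{equation}
G'=(D+1)(2h\epsilon^2+4\beta^2V'),\qquad V'=\frac1{SU}\int_{r_0}^rSG\,ds~.
\end{equation}
Regarded as a linear Volterra equation for $G$, this has a nonnegative source and kernel. Iteration converges because $(r-r_0)/U$ is locally bounded, and it gives
\begin{equation}
\label{outer}
V'\ge0,\qquad G\ge0,\qquad G'\ge0\qquad\text{for }r\ge r_0~.
\end{equation}
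So $b$ is largest at $r_0$, where $G\ge0$. If $r_0>r_+$, then $G_+<0$ and $b\ge b_+$ on $[r_+,r_0]$. We conclude that
\begin{equation}
\label{b2}
\beta\le1\ \text{ everywhere},\qquad \beta^2>1-\epsilon_+^2\ \text{ wherever }V'<0~.
\end{equation}

We next show that
\begin{equation}
\label{Ppos}
P>0\ \text{ everywhere}~.
\end{equation}
For $B=0$, $P$ is nondecreasing and $P_+>0$. For $B>0$ and $r\ge r_0$, the claim follows from $P=DG+2nb^2$. On the remaining interval put $\omega=V'/h<0$. Then
\begin{equation}
P'=4h(E^2+2\omega b^2),\qquad Uh\,\omega'=\Big(\frac1D-\omega\Big)P-\frac{2n}Db^2~.
\end{equation}
At a first zero of $P$ we would have $E^2+2\omega b^2\le0$. As long as $P\le0$ and $\omega<0$, the function $\omega$ strictly decreases, $b$ increases and $E$ does not increase. So $E^2+2\omega b^2$ becomes and stays negative, and so does $P$. Then $\omega<0$ for all larger $r$, which contradicts the boundary conditions. This proves eq.(\ref{Ppos}).

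In particular $\epsilon<1$. Hence $|G|\le C$, $0<H\le C$ and $D+1\le H+2E^2\le C$. By eq.(\ref{b1}),
\begin{equation}
\label{Sratio}
(s/r)^D\le S(s)/S(r)\le1\qquad\text{for }s\le r~.
\end{equation}
Integrating the first of eqs.(\ref{Ein}) with this bound gives $U'\ge2r+(D-1)r_+^{D+1}/r^D\ge2r$. The same equation then gives $U''\le C$. Integrating the other two equations as well, we find
\begin{equation}
\label{b3}
r^2-r_+^2\le U\le C(r^2-r_+^2),\qquad |V'|\le\frac Cr,\qquad \frac{c(1-\epsilon_+^2)}r\le W'\le\frac Cr~.
\end{equation}

Finally, eqs.(\ref{Ein}) give $(S(U'-2UW'))'=4\hat\rho\,\Phi'$. This is a radial conservation law of the kind used in \cite{GN}, and it integrates to
\begin{equation}
\label{Noether}
U'-2UW'=4\pi T\,\frac{S_+}S+4E\Phi~.
\end{equation}
It implies $U'\ge4\Phi\Phi'$. It also shows that $f=Ue^{-2W}$ increases to $1$, so $e^{2W}\ge U$. Using this at the point $2r$, together with $W'\le C/r$, we obtain
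\begin{equation}
\label{b4}
\frac{\Phi^2}U\le\frac12,\qquad e^W\ge cr,\qquad e^{2V}\ge c\,\Sigma,\qquad \Sigma\equiv\max\{r_+^2,\hat B\}~.
\end{equation}
The third bound combines $e^V\ge r$ with $\beta\le1$.

\subsection*{Existence of the background}

We shoot from the horizon. Put $r_+=1$, $U'(1)=D+1$ and $V(1)=W(1)=0$, and prescribe $p=(E_+,b_+)\in\mathbb R^2$, allowing both signs. The first of eqs.(\ref{Ein}) gives $U$ in terms of $V$ and $W$. The other two, integrated twice, define a contraction for $(V,W)$ on a short interval, because $U/(r-1)$ is close to $D+1$ there. So there is a unique local solution, and it is continuous in $p$. By eqs.(\ref{Ein}), $S^2U$ times the difference of the two sides of eq.(\ref{con}) is constant. It vanishes at the horizon, so eq.(\ref{con}) holds.

The point $k_t=k_x=k_z=1$, $E=b=0$ is a sink of eqs.(\ref{flow}). Its eigenvalues are $-(D+1)$ (twice), $-2(D+1)$, $-D$ and $-2$. Let $\Omega$ be the set of $p$ whose solution tends to this sink. Then $\Omega$ is open, and it contains the Schwarzschild point $p=0$. The convergence is exponential, locally uniformly in $p$. Hence $e^V/r$ and $e^W/r$ have positive limits $v$ and $w$ which are continuous on $\Omega$. Rescaling $x,y,z_i$ produces a brane with
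\begin{equation}
(\hat\rho,\hat B)=\Psi(p)\equiv\Big(\frac{E_+}{v^2w^n},\ \frac{b_+}{v^2}\Big)~.
\end{equation}

The set $\Omega$ is bounded, by eq.(\ref{Ppos}). Suppose that $p_j\in\Omega$, $p_j\to p$ and $|\Psi(p_j)|\le N$. The bounds above are uniform in $j$. So the solution with data $p$ exists for all $r$, has $K>0$ and $\ell\to\infty$, and satisfies $|E|\le Nr^{-D}$ and $|b|\le Nr^{-2}$. Eq.(\ref{Kdot}) becomes $\dot K=(D+1)^2-K^2+o(1)$, which gives $K\to D+1$. Eqs.(\ref{flow}) then give $k_t,k_x,k_z\to1$. Hence $p\in\Omega$.

It follows that $\Omega_N=\{p\in\Omega:|\Psi(p)|<N\}$ has compact closure in $\Omega$, with $|\Psi|=N$ on its boundary. Since $p\cdot\Psi(p)>0$ for $p\ne0$, the linear homotopy from $\Psi$ to the identity has no zero on this boundary. So $\Psi$ has Brouwer degree one over the disc of radius $N$, and it covers that disc. As $N$ is arbitrary, \emph{a brane exists for every $T>0$, $\rho$ and $B$.}

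We shall not need uniqueness, because our results apply to every brane with the given $T$, $\rho$ and $B$.

\section{Critical temperature ($T_c$) in terms of charge density ($\rho$) and magnetic field ($B$)}

From now on $\rho>0$. For $B=0$ the last two entries in eq.(\ref{Tstar}) are read as $+\infty$. We first bound $Q$ from below and then test it on trial functions.

\subsection*{Analysis by Hardy inequality}

Let $J=S\sqrt U$. Then $\dot J=KJ$, $J\,d\ell=S\,dr$, and $J$ vanishes at the horizon. Expanding $\int J(\dot R+\Gamma R/2)^2d\ell\ge0$ and integrating the cross term by parts gives
\begin{equation}
\label{Hardy}
Q[R]\ge\int_{r_+}^\infty S\left[\sigma+\frac\Gamma2(K-\Gamma)+qb-\frac{q^2\Phi^2}U\right]R^2\,dr~.
\end{equation}
We need two lower bounds on $K$, namely
\begin{align}
\label{K1}
K&\ge\Gamma-\beta/2 &&\text{on every brane},\\
\label{K2}
K&\ge\Gamma+\delta(1-2\beta)&&\text{if }0<\delta\le1/4\text{ and }\epsilon_+^2\le\delta/2~.
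\end{align}
Both hold near the horizon, where $K\to+\infty$. So it suffices to show that the difference of the two sides has positive derivative wherever it vanishes. Note that $\Gamma>D+1/4$.

At a point of equality in eq.(\ref{K1}), eqs.(\ref{flow}, \ref{Kdot}) give
\begin{equation}
\dot K+\dot\beta/2=\Gamma\beta-\beta^2/4+G-k_x\beta~.
\end{equation}
Suppose $k_x<0$. From $P>0$ we have $G>-\frac{n(D+1)}{D-1}\beta^2\ge-D\beta$, so the right side exceeds $\beta(\Gamma-1/4-D)\ge0$. Suppose instead $k_x\ge0$. Then $G\ge0$, and by eq.(\ref{kx}) the right side is at least $G+\beta(\Gamma-5/4)$. This is positive, since $P>0$ forbids $G=\beta=0$.

At a point of equality in eq.(\ref{K2}) we have
\begin{equation}
\dot K+2\delta\dot\beta\ge\Gamma^2-\big[\Gamma+\delta(1-2\beta)\big]^2+(D+1)\Big(1-\frac\delta2-\beta^2\Big)-4\delta\beta~.
\end{equation}
The right side is concave in $\beta$. At $\beta=0$ it is at least $\frac38(D+1)-\frac1{16}>0$. At $\beta=1$ it is at least $\delta(\frac32D-\frac{17}4)$, which is positive since $D\ge3$. Both bounds are proved.

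Inserting eq.(\ref{K1}) and $\Phi^2/U\le1/2$ in eq.(\ref{Hardy}), we see that the bracket is at least $\sigma-\kappa^{-2}+\big(q-\frac14\sqrt{2(d-3)}\big)b$. Therefore
\begin{equation}
\label{never}
\text{\emph{every brane is stable if }}\ \kappa^2\sigma\ge1\ \text{\emph{ and }}\ \kappa\le\frac4{\sqrt{d-3}}~.
\end{equation}
The first condition is the BF bound of the electric $AdS_2$ throat. Eq.(\ref{never}) carries the stability criterion of \cite{DH,DMRS} over to nonzero magnetic field.

In the rest of the paper we fix $m^2$ and $\kappa_0>0$ and assume
\begin{equation}
\label{range}
0\le\sigma<\kappa_0^{-2},\qquad 0<\kappa\le\kappa_0~.
\end{equation}
Thus $q\ge q_0\equiv\sqrt2/\kappa_0$. The constants $c$ and $C$ may now depend on $d$, $m^2$ and $\kappa_0$, but not on $\kappa$, $T$, $\rho$, $B$ or the brane.

Choose $\delta=\min\{1/4,\ q_0b_*/(2\Gamma)\}$. If $\epsilon_+^2\le\delta/2$, eqs.(\ref{Hardy}, \ref{K2}) give
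\begin{equation}
\label{Hardy2}
Q[R]\ge\int_{r_+}^\infty S\left[\frac{\Gamma\delta}2+\Big(q-\frac{q_0}2\Big)b-\frac{q^2\Phi^2}U\right]R^2\,dr~.
\end{equation}
We estimate the negative term in two ways. First, $\Phi\le E_+(r-r_+)$, $U\ge(r-r_+)^2$ and $S_+\ge r_+^D$ give
\begin{equation}
\label{est1}
\frac{q^2\Phi^2}U\le q^2E_+^2\le C\,\frac{\rho^2}{T^{2d-4}}~.
\end{equation}
Second, for $B>0$ we have $E^2/b=\hat\rho^2e^{-2V-2nW}/\hat B$. Since $n\ge1$, eq.(\ref{b4}) gives
\begin{equation}
\label{Ey}
E\le CY\sqrt b\ \frac{r_+}r,\qquad Y^2\equiv\frac{\hat\rho^2}{\hat B\,\Sigma\,r_+^{2n}}~.
\end{equation}
In the original variables,
\begin{equation}
\label{qY}
qY^2=(d-3)^2\min\left\{\frac{\rho^2}{B\,r_+^{2d-6}},\ \frac{q\rho^2}{B^2r_+^{2d-8}}\right\}.
\end{equation}
For $s\le r$ we have $b(s)\le b(r)r^2/s^2$, by eq.(\ref{b1}). Integrating eq.(\ref{Ey}) from any $r_1\ge r_+$ then yields
\begin{equation}
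\label{tail}
\Phi(r)-\Phi(r_1)\le CY\sqrt{b(r)}\ \frac{r_+}{r_1}\,(r-r_1)\qquad\text{for }r\ge r_1~.
\end{equation}
Taking $r_1=r_+$ here and $r=r_+$ in eq.(\ref{Ey}), we get
\begin{equation}
\label{est2}
\frac{q^2\Phi^2}U\le C(qY^2)\,qb,\qquad E_+^2\le C\,qY^2~.
\end{equation}

If $T/T_*$ is large enough, then either $\rho^2/T^{2d-4}$ or $qY^2$ is as small as we wish. In both cases $\epsilon_+^2\le\delta/2$. The bracket in eq.(\ref{Hardy2}) is then nonnegative, by eq.(\ref{est1}) in the first case and by eq.(\ref{est2}) in the second. Hence every brane with $T>CT_*$ is stable.

\subsection*{Analysis by trial functions}

We now suppose that a brane is stable and deduce a lower bound on $T$. Take $R$ to be a fixed nonzero function of $r/r_+$ supported in $2r_+<r<3r_+$. On this interval eqs.(\ref{Sratio}, \ref{b3}) give $S_+\le S\le CS_+$, $U\le Cr_+^2$, $b\le Cb_+$ and $\Phi\ge cE_+r_+$. So $Q[R]\ge0$ requires
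\begin{equation}
\label{nec}
q^2E_+^2\le C(1+qb_+)~.
\end{equation}

Next we claim that there is $\eta\in(0,1)$, depending only on $d$, $m^2$ and $\kappa_0$, such that every stable brane has
\begin{equation}
\label{gap}
\epsilon_+^2\le1-\eta~.
\end{equation}
Otherwise there is a sequence of stable branes with $r_+=1$ and $\epsilon_+\to1$. By eq.(\ref{nec}) $q$ is bounded, so we may assume $q\to q_\infty\ge q_0$. Now $P_+\to0$, and so $0<h\le h_+\to0$. Hence $S/S_+\to1$ and $E\to E_*$ uniformly on bounded intervals. On such intervals eq.(\ref{Ppos}) forces $b\to0$, \emph{whatever the value of $B$}. With $\zeta=r-1$, eqs.(\ref{Ein}) give
\begin{equation}
U\to(D+1)\zeta+\Gamma^2\zeta^2,\qquad\Phi\to E_*\zeta~.
\end{equation}
The limit of $Q/S_+$ is nonnegative on functions of compact support in $\zeta>0$. Dilating such a function towards large $\zeta$ removes the linear term in $U$ and leaves
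\begin{equation}
\int_0^\infty\Big[\Gamma^2\zeta^2R'^2+\Big(m^2-\frac{q_\infty^2}2\Big)R^2\Big]d\zeta\ge0~.
\end{equation}
The infimum of $\int\zeta^2R'^2d\zeta/\int R^2d\zeta$ is $1/4$. Hence $\sigma\ge q_\infty^2/2\ge\kappa_0^{-2}$, contrary to eq.(\ref{range}). This proves eq.(\ref{gap}).

To use eq.(\ref{nec}) we need upper bounds on $V_+$ and $W_+$. The next two estimates hold on any brane obeying eq.(\ref{gap}), for any fixed $\eta\in(0,1)$, with constants depending only on $d$ and $\eta$.

By eq.(\ref{b3}) we have $W'\ge c/r$. Eq.(\ref{Ray}) then gives $h\ge\int_r^\infty W'^2ds\ge\nu/r$ for some $\nu\in(0,\frac12]$. Hence $S_+/S\le(r_+/r)^\nu$, $E\le E_*(r_+/r)^\nu$ and $\Phi\le E_*r$. For $r\ge2r_+$, eq.(\ref{Noether}) now gives $0<f'/f\le Cr^{-1}(r_+/r)^\nu$. Integrating from infinity, and using $e^{2W}=U/f$ and $W'>0$, we obtain
\begin{equation}
\label{Wup}
|\ln f|\le C\Big(\frac{r_+}r\Big)^\nu\quad(r\ge2r_+),\qquad\quad e^W\le Cr\quad(r\ge r_+)~.
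\end{equation}

Now let $r_1$ be a point where $V'\ge0$ and $G\ge\eta$. By eq.(\ref{outer}), $G\ge\eta$ beyond $r_1$. Eqs.(\ref{Ein}, \ref{Sratio}, \ref{b3}) then give $V'\ge c/r$ for $r\ge2r_1$. Together with $\beta\le1$, this gives $b^2\le C(r_1/r)^{\nu'}$ for all $r$, with some $\nu'\in(0,\frac12]$. Therefore
\begin{equation}
0\le W'-V'\le\frac2U\int_{r_+}^rb^2ds\le\frac Cr\Big(\frac{r_1}r\Big)^{\nu'}\qquad\text{for }r\ge2r_1~.
\end{equation}
On $[r_1,2r_1]$ we have $W'-V'\le C/r$. Since $W-V\to0$ at infinity, it follows that $V(r_1)\le W(r_1)+C$. With eq.(\ref{Wup}) this proves
\begin{equation}
\label{Vup}
V'(r_1)\ge0\ \text{ and }\ G(r_1)\ge\eta\quad\Longrightarrow\quad e^{V(r_1)}\le Cr_1~.
\end{equation}

We return to the stable brane. If $\beta_+^2\ge\eta/2$, then $e^{2V_+}=\hat B/b_+\le C\hat B$. Otherwise $G_+\ge\eta$ and $V'_+>0$, so eq.(\ref{Vup}) gives $e^{V_+}\le Cr_+$. In either case $S_+\le C\,\Sigma\,r_+^n$. Also $qb_+\le CB/\Sigma$ by eq.(\ref{b4}). Eq.(\ref{nec}) thus becomes
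\begin{equation}
\rho^2\le C\,\Sigma^2r_+^{2n}\Big(1+\frac B\Sigma\Big)~.
\end{equation}
For $\Sigma=r_+^2$ this reads $\rho^2\le C(T^{2d-4}+BT^{2d-6})$. For $\Sigma=B/q$ it gives $\rho^2\le C\kappa B^2T^{2d-8}$. Each of these implies $T\ge cT_*$.

Combining the two analyses, we arrive at our main result. \emph{Let $d\ge5$ and assume eq.(\ref{range}). There are positive constants $c$ and $C$, depending only on $d$, $m^2$ and $\kappa_0$, such that for all $\rho>0$ and $B\ge0$ every brane with $T<cT_*$ is unstable and every brane with $T>CT_*$ is stable.} We abbreviate this statement as
\begin{equation}
\label{main}
c\,T_*\le T_c\le C\,T_*~.
\end{equation}
When $\sigma=0$ the value of $\kappa_0$ is arbitrary. The three regimes of $T_*$ are listed in Table \ref{regimes}.

\begin{table}[ht]
\caption{The critical temperature up to a constant factor [ $\kappa\le1$ ]}
\label{regimes}
\centering
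\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Range of $B/\rho^{2/(d-2)}$ & $T_*$ & $T_*$ for $d=5$\\
\hline
below $1$ & $\rho^{1/(d-2)}$ & $\rho^{1/3}$\\
\hline
from $1$ to $\kappa^{-(d-3)/(d-2)}$ & $(\rho^2/B)^{1/(2d-6)}$ & $\rho^{1/2}B^{-1/4}$\\
\hline
above $\kappa^{-(d-3)/(d-2)}$ & $\big(\rho/(\sqrt\kappa B)\big)^{1/(d-4)}$ & $\rho/(\sqrt\kappa B)$\\
\hline
\end{tabular}
\end{table}

\section{Condensate in a strong magnetic field}

We now fix $T<c\rho^{1/(d-2)}$ and solve the inequalities (\ref{main}) for $B$. With new constants, this gives
\begin{equation}
\label{Bc}
c\,B_*\le B_c\le C\,B_*,\qquad B_*=\min\left\{\frac{\rho^2}{T^{2d-6}},\ \frac\rho{\sqrt\kappa\,T^{d-4}}\right\}.
\end{equation}
As before, this means that all branes below the lower bound are unstable and all those above the upper bound are stable. The second entry is the smaller one when $T^{d-2}<\sqrt\kappa\,\rho$. So at every fixed $\kappa$ in the range (\ref{range}), $B_c$ diverges like $T^{4-d}$ as $T\to0$.

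The divergence is lost if the magnetic stress is omitted from the Einstein equations, even when the scalar equation is then solved exactly. The background in that case is the $B=0$ brane. Shift $r$ so that $e^V=e^W=r$, and call the horizon radius $r_h$. Then $K\ge\Gamma$, $U\ge(r-r_h)^2$ and $\Phi\le E_*r_h(1-r_h/r)$. With $qb$ replaced by $B/r^2$, eq.(\ref{Hardy}) shows stability for all $B\ge\Gamma^2r_h^2/\kappa^2$. This bound stays finite as $T\to0$, because $r_h$ tends to the extremal radius.

We next find the coefficient in eq.(\ref{Bc}) for small $\kappa$. Define
\begin{equation}
\label{Md}
g(s)=\frac{\big(\int_1^st^{-n}dt\big)^2}{s^2-s^{1-n}},\qquad M_d=\max_{s>1}g(s)~,
\end{equation}
where $g$ tends to zero at both ends, and put
\begin{equation}
\label{B0}
B_0=\frac{\gamma_d\,\rho}{\sqrt\kappa\,T^{d-4}},\qquad\gamma_d^2=\frac{(d-3)^{7/2}\,\Gamma^{2d-9}}{(4\pi)^{2d-8}}\,M_d~.
\end{equation}
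Consider any sequence of branes, scaled to $r_+=1$, along which
\begin{equation}
\label{seq}
\kappa\to0,\qquad\frac{T^{d-2}}{\sqrt\kappa\,\rho}\to0,\qquad\frac B{B_0}\to\lambda\in(0,\infty)~.
\end{equation}
Then $\hat B\to\infty$, and $qY^2$ is bounded by eq.(\ref{qY}). Eq.(\ref{Ey}) gives $E_+\to0$.

We first show that $\beta\to1$ uniformly on each interval $[1,N]$. At points where $V'<0$ this follows from eq.(\ref{b2}). At the other points $G\ge0$. If $G\ge\eta$ at one of them, for a fixed $\eta\in(0,1)$, then eq.(\ref{Vup}) gives $b\ge c\hat B/N^2$ there. Far along the sequence this contradicts $\beta\le1$. Hence $G\to0$ and $\beta\to1$ uniformly on $[1,N]$.

Eqs.(\ref{Ein}) now give $V'\to0$, and $H\to\Gamma^2/(n+1)$. Put $r_*=4\pi T(n+1)/\Gamma^2$ and $s=1+(r-1)/r_*$. From eqs.(\ref{con}, \ref{Ray}) we get $h_+\to n/r_*$ and $h'=-h^2/n+o(1)$, so $h\to n/(r_*s)$. Integrating once more,
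\begin{equation}
\label{limit}
e^{W-W_+}\to s,\qquad U\to\Big(\frac{4\pi T}\Gamma\Big)^2(s^2-s^{1-n}),\qquad\frac\Phi{E_+}\to r_*\int_1^s\frac{dt}{t^n}~.
\end{equation}
These limits hold with their first derivatives, uniformly on bounded intervals. The limiting geometry is a black brane in $AdS_{d-2}$ times $\mathbb R^2$, which for $d=5$ is the BTZ$\times\mathbb R^2$ solution of \cite{DK1}.

It remains to fix $W_+$. Eq.(\ref{limit}) gives $e^{2W_+}f\to(4\pi T/\Gamma)^2(1-s^{-n-1})$. By eq.(\ref{Wup}), $f$ is close to $1$ at large $r$, uniformly along the sequence. Therefore $e^{W_+}\to4\pi T/\Gamma$, and
\begin{equation}
E_+=\frac{\hat\rho}{\hat B}\,b_+e^{-nW_+}=\frac{(d-3)\rho}B\,b_*\Big(\frac\Gamma{4\pi T}\Big)^n\big(1+o(1)\big)~.
\end{equation}
Combining this with eqs.(\ref{B0}, \ref{limit}), we find
\begin{equation}
\label{ratio}
\frac{q\Phi^2}{Ub}\to\frac{g(s)}{\lambda^2M_d}
\end{equation}
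uniformly on bounded intervals.

Suppose $\lambda<1$. Then the limit in eq.(\ref{ratio}) exceeds $1$ on some closed interval. There $qb-q^2\Phi^2/U\to-\infty$ uniformly, while $U$ and $S/S_+$ converge. A fixed trial function supported in this interval eventually makes $Q$ negative.

Suppose $\lambda>1$. We must now control large $r$ as well. Take $r\ge N\ge2$. Eq.(\ref{Ey}) gives $\Phi(N)\le CY\ln N$. Since $b(N)\to b_*>1$, eq.(\ref{b1}) eventually gives $r\sqrt{b(r)}\ge N$. Using eq.(\ref{tail}) with $r_1=N$, and $U\ge r^2/2$, we get
\begin{equation}
\frac{q\Phi^2}{Ub}\le C\,qY^2\,\frac{(1+\ln N)^2}{N^2}\qquad\text{for }r\ge N~.
\end{equation}
Fix $N$ so that the right side is below $\lambda^{-2}$. With eq.(\ref{ratio}), this gives $q^2\Phi^2/U\le(\lambda^{-2}+o(1))\,qb$ uniformly for all $r$. Since $q\to\infty$, the bracket in eq.(\ref{Hardy2}) is eventually positive, and the branes are stable.

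By eq.(\ref{Bc}), the stability of a brane with $T^{d-2}<\sqrt\kappa\,\rho$ and small $\kappa$ is already decided unless $B/B_0$ lies in a fixed compact subset of $(0,\infty)$. Any sequence of counterexamples to the following statement would therefore have a subsequence of the form (\ref{seq}) with $\lambda\ne1$, and we have just excluded these. \emph{Let $d\ge5$ and $\sigma\ge0$. For every $\alpha>0$ there is $\tau>0$ such that}
\begin{equation}
\label{sharp}
(1-\alpha)B_0\le B_c\le(1+\alpha)B_0\qquad\text{\emph{whenever }}\ \kappa\le\tau\ \text{\emph{ and }}\ T^{d-2}\le\tau\sqrt\kappa\,\rho~.
\end{equation}
The coefficient $\gamma_d$ does not depend on the scalar mass.

For $d=5$ we have $g(s)=(\ln s)^2/(s^2-1)$. Its maximum lies at $s^2=e^t$, where $t\approx1.594$ is the positive root of $t=2(1-e^{-t})$. This gives $M_5=t(2-t)/4\approx0.1619$, and hence
\begin{equation}
B_c\simeq\frac{6^{1/4}\sqrt{M_5}}\pi\,\frac\rho{\sqrt\kappa\,T}\approx0.200\,\frac\rho{\sqrt\kappa\,T}~.
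\end{equation}
In this regime back reaction lowers the critical field, which is the trend reported in \cite{PGG}. It does so through the factor $\kappa^{-1/2}$, and the field itself has no finite limit as $T\to0$.

\section{Conclusion}

We have located the onset of holographic superconductivity in $d\ge5$ with the full back reaction of the Maxwell field. The critical temperature is given by eq.(\ref{main}) up to a constant factor, and the low temperature critical field is given by eq.(\ref{sharp}) with its exact coefficient at small $\kappa$. For $\sigma\ge0$ and $\kappa\le4/\sqrt{d-3}$, eqs.(\ref{never}, \ref{main}) leave just two possibilities. If $\kappa^2\sigma\ge1$, the normal phase is stable against static scalar perturbations at all $T$ and $B$. If $\kappa^2\sigma<1$, it becomes unstable on cooling in every magnetic field.

The difference from $d=4$ comes from the directions along the field. The ratio of the local fields is $b/E=(\hat B/\hat\rho)e^{nW}$. For $n=0$ it is fixed by the boundary data. For $n\ge1$ these directions shrink as the brane cools, and the electric field comes to dominate near the horizon.

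Our results concern the second variation of the free energy about the normal phase. We have not constructed the vortex state, nor excluded an earlier first order transition. We have not evaluated the constants in eq.(\ref{main}) or the rate of convergence in eq.(\ref{sharp}). A Chern--Simons term can change the low temperature horizon \cite{DK2}, so our results do not conflict with the finite critical field reported in \cite{CDPR}.

\end{document}
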